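\documentclass[12pt,leqno]{amsart}
\usepackage{amssymb}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{example}[theorem]{\sc Example}
\newtheorem{remark}[theorem]{\sc Remark}
\numberwithin{equation}{section}

\newcommand{\bC}{{\mathbb C}}
\newcommand{\bP}{{\mathbb P}}
\newcommand{\bA}{{\mathbb A}}
\newcommand{\bQ}{{\mathbb Q}}
\newcommand{\bZ}{{\mathbb Z}}
\newcommand{\bK}{{\mathbb K}}
\newcommand{\bX}{{\mathbb X}}
\newcommand{\bY}{{\mathbb Y}}
\newcommand{\cO}{{\mathcal O}}
\newcommand{\cS}{{\mathcal S}}
\newcommand{\cC}{{\mathcal C}}
\newcommand{\e}{\varepsilon}
\newcommand{\reg}{{\rm reg}}
\DeclareMathOperator{\Spec}{Spec}
\DeclareMathOperator{\Proj}{Proj}
\DeclareMathOperator{\Supp}{Supp}

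\begin{document}

\title[Topology at infinity and degree]
{Polynomials in three variables, topology at infinity and degree}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We prove that a polynomial function on $\bC^3$ has, outside a compact set, the topology of $x^d+y^d+z^d$, where $d\ge 4$, if and only if a polynomial automorphism transforms it into a polynomial of degree $d$ with non-singular curve at infinity. Nothing is assumed about the degree or the singularities at infinity of the original polynomial.
\end{abstract}

\maketitle

\section{Introduction}

In two variables, topology has a strong hold on the algebraic form of a polynomial. A polynomial having a line as a reduced fiber is a coordinate, by Abhyankar--Moh and Suzuki \cite{AM, Su}. One having an irreducible contractible fiber is quasi-homogeneous in suitable coordinates, up to a constant, by Zaidenberg--Lin \cite{ZL}. Neumann \cite{Ne2} showed how such statements, and the degree of a plane curve up to automorphisms, can be read from the link at infinity. These results go together with the description of the automorphism group of $\bC^2$, and no such description is available for $\bC^3$.

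In their study of deformations of polynomials \cite{ST1}, Siersma and Tib\u ar compare a given polynomial with the {\em general-at-infinity} ones of the same degree $d$. They recognise the latter by a single number: the general fiber has $(d-1)^n$ vanishing cycles, which is the maximum in degree $d$ (see also \cite{ST2}). This criterion needs the degree as input. But the degree changes under automorphisms, and it may jump in a deformation while the topology stays the same. One is therefore led to ask: {\em can one recognise a general-at-infinity polynomial, and recover its degree, from the topology alone?}

We show that in three variables the answer is yes, and that the topology outside a compact set suffices. If $f$ is topologically equivalent at infinity to $x^d+y^d+z^d$, with $d\ge4$, then there are polynomial coordinates in which $f$ is general-at-infinity of degree $d$ (Theorem \ref{t:main}). These coordinates are unique up to an affine transformation (Corollary \ref{c:degree}). In particular, allowing deformations of arbitrarily high degree produces no new polynomials with this topology.

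The closest result in three variables that we know of is in degree one. A polynomial whose fibers are homeomorphic to $\bC^2$, the general one being smooth, is a coordinate, by Ramanujam's theorem \cite{Ra} combined with the work of Sathaye and Kaliman \cite{Sa, Ka}. In four variables, a recent preprint \cite{OA} gives a polynomial which is not a coordinate although all its fibers are affine spaces. For higher degree, it is known that the degree of a surface in $\bC^3$ is a bi-Lipschitz invariant at infinity \cite{FFS}, but a bi-Lipschitz map, unlike an automorphism, respects rates of growth. The global $\mu$-constant theorems, see e.g. \cite{Bo}, go in the opposite direction, from numerical data in a family to the topology.

Our method is to build the hyperplane at infinity out of the fibers of $f$. The general fiber is completed by a smooth curve $C$, which need not be a plane curve a priori (\S\ref{s:top}). We study how such a pair degenerates (\S\ref{s:models}) and show that nothing happens along $C$ over finite values (\S\ref{s:finite}). The monodromy at infinity then prescribes how to complete the family over $t=\infty$ (\S\ref{s:mono}). This produces a compactification of $\bC^3$ with the intersection numbers of $\bP^3$, but with singularities over which we have no control. We identify it with $\bP^3$ by means of the minimal model program and Prokhorov's bound \cite{Pr} on the degree of Fano threefolds (\S\ref{s:p3}). Two examples at the end explain the role of the hypotheses.

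\section{The topology at infinity and the general fiber}\label{s:top}

We write $F_t=f^{-1}(t)$ and $f_0=x^d+y^d+z^d$. As in \cite{ST1}, a polynomial of degree $d$ is {\em general-at-infinity} (GI) if its degree $d$ part defines a non-singular curve in $\bP^2$.

\begin{definition}
We say that $f$ is {\em topologically equivalent at infinity} to $f_0$ if $f_0\circ\Psi=\psi\circ f$, where $\psi$ is a homeomorphism of $\bC$ and $\Psi$ is a homeomorphism between the complements of two compact subsets of $\bC^3$, such that $\Psi(p)\to\infty$ if and only if $p\to\infty$. Orientations need not be preserved.
\end{definition}

\begin{theorem}\label{t:main}
Let $d\ge4$. A polynomial $f:\bC^3\to\bC$ is topologically equivalent at infinity to $x^d+y^d+z^d$ if and only if there is a polynomial automorphism $\Phi$ of $\bC^3$ such that $f\circ\Phi$ is general-at-infinity of degree $d$.
\end{theorem}

The ``if'' part is elementary. Join a GI polynomial to $f_0$ by a smooth path $f_s$ of GI polynomials of degree $d$. Outside a ball we have $|{\rm grad}\, f_s(p)|\ge {\rm const}\cdot|p|^{d-1}$, so the vector field $-\partial_sf_s\cdot\overline{{\rm grad}\, f_s}/|{\rm grad}\, f_s|^2$ has linear growth there. Its flow gives the equivalence.

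{\em From now on $d\ge4$ and $f$ is topologically equivalent at infinity to $f_0$.} We set
\[ g=\tfrac12(d-1)(d-2),\qquad \omega=dx\wedge dy\wedge dz,\qquad \eta=\omega/df .\]
Let $M$ be the link of the cone $\{f_0=0\}$. It is a circle bundle of Euler number $\pm d$ over a surface of genus $g\ge3$.

\begin{lemma}\label{l:top}
\begin{enumerate}
\item[(a)] For any closed disc $\Delta\subset\bC$, a closed neighbourhood of infinity in $f^{-1}(\Delta)$ is homeomorphic over $\Delta$ to $M\times[0,\infty)\times\Delta$. In particular, there is a compact set $Z$ such that $Z\cap F_t$ is a deformation retract of $F_t$ for all $t\in\Delta$.
\item[(b)] The general fiber of $f$ is homeomorphic to $\{f_0=1\}$.
\item[(c)] $f$ has finitely many critical points. Every fiber $F_t$ is normal and irreducible, and $H_1(F_t,\bQ)=0$.
\end{enumerate}
\end{lemma}

\begin{proof}
Statement (a) holds for $f_0$, whose fibers over a compact set are transversal to all large spheres, and $\Psi$ carries it over to $f$. For (b), note that $\Psi$ is defined on the whole of $F_t$ when $|t|$ is large, and maps it onto a fiber of $f_0$.

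Outside a compact set $f$ is a topological submersion, so its local Milnor fibers there are acyclic. By \cite{AC} it has no critical points there. The critical set is thus compact, hence finite, and the fibers are normal. In view of (a), the only vanishing cohomology of the proper map $f_|:Z\to\Delta$ comes from the isolated critical points, and it lies in degree $2$. Hence $H^0(F_t,\bQ)$ and $H^1(F_t,\bQ)$ do not depend on $t$, and (c) follows from (b).
\end{proof}

\begin{proposition}\label{p:generic}
There are a smooth projective complex curve $C$ of genus $g$ and a line bundle $N$ of degree $d$ on $C$ with the following properties. The generic fiber $G$ of $f$, a surface over $\bC(t)$, is the complement of an ample divisor isomorphic to $C\otimes\bC(t)$ in a smooth projective surface $S$. The normal bundle of this divisor is $N\otimes\bC(t)$, and the divisor of $\eta$ on $S$ is $(d-4)C$.
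\end{proposition}

\begin{proof}
Complete a general fiber by a normal crossing divisor $D$. By Lemma \ref{l:top}(b) and since $d\ge4$, the intersection form of the fiber takes both signs. As $D$ supports an ample divisor, the completion has $b_2^+\ge2$, so it is not ruled. Consequently every chain of smooth rational curves in $D$ is negative definite. We contract all terminal chains which can be contracted to smooth points.

We use the plumbing description of the boundary of a tubular neighbourhood of $D$, see \cite[\S5]{Ne1}. Its fundamental group is $\pi_1(M)$, which has a non-trivial centre and is not virtually solvable. So $D$ has at least one {\em node}, i.e. a component of positive genus or of valency $\ge3$. Each node gives a Seifert piece, whose fundamental group has its centre generated by the fiber. An edge or a chain with both ends at nodes gives an incompressible torus. The two fibers are independent in this torus, because the chain has non-zero determinant, and this would force the centre of $\pi_1(M)$ to be trivial. Thus $D$ is one node with terminal chains. The quotient of $\pi_1(M)$ by its centre is the torsion-free surface group of genus $g$, so there are no chains, and $D$ is a smooth curve of genus $g$. Its self-intersection is positive, and it equals the order $d$ of the torsion of $H_1(M,\bZ)$.

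The same description holds for the geometric generic fiber. The boundary curve is the only irrational boundary component in any smooth completion, so the filtration of regular functions by pole order along it is Galois invariant. Hence the completion $S$ is defined over $\bC(t)$.

The boundary curves $C_t$ have $H_1(C_t,\bQ)=H_1(M,\bQ)$, and this local system is trivial by Lemma \ref{l:top}(a). By Torelli's theorem the $C_t$ are isomorphic to a fixed curve $C$. The family is a product, since the automorphisms of $C$ act faithfully on its homology. The normal bundle is constant, since a rational curve maps to a point in ${\rm Pic}^d(C)$. Finally, $\eta$ has neither zeros nor poles on $G$, and its order along $C$ is $d-4$ by adjunction.
\end{proof}

\section{Degenerations of the compactified fiber}\label{s:models}

Fix $c\in\bP^1$ and let $s=t-c$, or $s=1/t$ if $c=\infty$. Let $\cO$ be the henselian ring of algebraic power series in $\pi=s^{1/e}$, and let $\bK$ be its field of fractions. We replace $e$ by a multiple whenever needed, and we keep the letters $G$, $S$ after extending scalars to $\bK$.

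\begin{definition}
A {\em model} at $c$ is a normal, flat, projective $\cO$-scheme $\cS$ with generic fiber $S$, such that the closure $\cC$ of the boundary curve is $C\times\Spec\cO$, lies in the smooth locus of $\cS\to\Spec\cO$, and is relatively ample. Its {\em level} is the rational number $\nu$ for which the conormal bundle of $\cC$ is $s^{-\nu}N^{-1}\otimes\cO$ inside $N^{-1}\otimes\bK$.
\end{definition}

Since $\cC$ is ample, the special fiber $S_0$ is integral and has finitely many singular points. Models and levels are preserved when $e$ is increased. The divisor $K_{\cS}\sim(d-4)\cC$ is Cartier.

Let $R=\bigoplus_{k\ge0}R_k$, where $R_k=H^0(C,N^k)$. Filter the coordinate ring of $S_0\setminus C$ by the order of the pole along $C$. The associated graded ring is a subalgebra $R(\cS)\subset R$ of finite codimension $\kappa$. This codimension is determined by the Hilbert polynomial of $(S,C)$, so it does not depend on the model. We call {\em weight} of $\cS$ the integer $\sum_k k\dim R_k/R(\cS)_k$.

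\begin{lemma}\label{l:models}
\begin{enumerate}
\item[(a)] Models exist, and two models of the same level coincide.
\item[(b)] The levels are bounded below and the weights are bounded above.
\end{enumerate}
\end{lemma}

\begin{proof}
(a) Let $Q$ be the intersection of ${\rm gr}\,\bK[G]\subset R\otimes\bK$ with $R\otimes\cO$. It agrees with $R\otimes\cO$ in large degrees, so it is finitely presented. Lift homogeneous generators of $Q$, of degrees $a_i$, to functions $b_i\in\bK[G]$, and lift the relations. After replacing $b_i$ by $\pi^{ka_i}b_i$ with $k$ large, the lower order terms of these relations have coefficients in $\pi\cO$. The filtered ring $\cO[b_i]$ then has associated graded ring isomorphic to $Q$, and $Q/\pi Q\subset R$ is a domain. The $\Proj$ of its Rees algebra is a model.

Take two models of the same level. Suppose that the identity of $S$ extends to an isomorphism of the $(k-1)$-st infinitesimal neighbourhoods of $\cC$, where $k\ge1$. By smoothness it lifts to the $k$-th neighbourhoods, locally on $C$. Over $\bK$, a local lift differs from the identity by a derivation. The polar parts in $\pi$ of these derivations form a global section of an extension of $N^{1-k}\otimes\bK/\cO$ by $T_C\otimes N^{-k}\otimes\bK/\cO$. These line bundles have negative degree, except for $N^{1-k}$ when $k=1$, and that component vanishes because the levels agree. So the section is zero. By induction the two formal neighbourhoods of $\cC$ coincide. Therefore so do the lattices $H^0(\cS,k\cC)\subset H^0(S,kC)$, and these determine the model.

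(b) Compare the leading terms of $\eta$ along $\cC$. Near a general point of $S_0$, the form $\eta$ is $s^{(d-3)\nu+\beta}$ times a relative volume form, where $\beta$ is independent of the model. Hence $\int_{F_t}|\eta|^2\ge{\rm const}\cdot|s|^{2(d-3)\nu+2\beta}$. This integral is finite and grows at most like a fixed power of $1/|s|$, which bounds $\nu$ from below.

There is $k_0$ such that $R_iR_j=R_{i+j}$ for $i,j\ge k_0$. If $R_k\not\subset R(\cS)$, then for each such pair with $i+j=k$ one of $R_i$, $R_j$ is not contained in $R(\cS)$. So $k\le2k_0+2\kappa$, and the weight is bounded.
\end{proof}

\begin{definition}
A model is {\em conical} if $H_1(C,\bQ)\to H_1(S_0^{\reg},\bQ)$ is injective.
\end{definition}

\begin{lemma}\label{l:cone}
If $\cS$ is conical, then $S_0\setminus C=\Spec R'$, where $R'$ is a filtered subalgebra of $R$ containing $R_k$ for all large $k$.
\end{lemma}

\begin{proof}
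Let $\tilde S$ be a resolution of $S_0$. The meridians of the exceptional curves are torsion in homology, so $H_1(C,\bQ)$ injects into $H_1(\tilde S,\bQ)$. Thus every holomorphic $1$-form on $C$ extends to $\tilde S$. By integrating the extensions of a basis we get a holomorphic map from a tubular neighbourhood of $C$ to the Jacobian $J$ of $C$, which extends the Abel--Jacobi embedding.

If this map did not take values in $C$, its first non-zero normal term would be a non-zero map $N^k\to N_{C/J}$ for some $k\ge1$. This is impossible, since $N_{C/J}=(H^0(K_C)^*\otimes\cO_C)/T_C$ is semistable of slope $2$ by \cite{PR}. So the extended forms are pointwise proportional. By the Castelnuovo--de Franchis theorem they come from a fibration over a curve. This curve has genus at least $g$, so $C$ is a section. Since $C^2>0$, the fibers are rational.

After contracting the fiber components disjoint from $C$, we obtain the ruled surface defined by an extension of $N$ by $\cO_C$. If the extension does not split, then $C$ is ample on this surface, which is therefore the normalisation of $S_0$. If it splits, the normalisation of $S_0$ is the projective cone with affine part $\Spec R$.

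Now $S_0$ is a Cartier divisor with isolated singularities in a normal threefold. It is therefore locally irreducible \cite[XIII, 2.1]{Gr}. By inversion of adjunction \cite[4.9 and 4.16]{Ko}, it is normal wherever its normalisation is smooth. In the non-split case $S_0$ would be a smooth ruled surface, whereas $p_g(S)>0$. So we are in the split case, and the normalisation map is an isomorphism away from the vertex.
\end{proof}

The next result is in the spirit of Pinkham's deformations of negative weight \cite{Pi}. The additional difficulty is that our cones may fail to be normal.

\begin{proposition}\label{p:noncone}
At every $c\in\bP^1$ there is a model which is not conical.
\end{proposition}

\begin{proof}
We first explain how to rescale a model $\cS$ of level $\nu$. Let $m$ be large and divisible. Choose a basis $b_0=1,b_1,\dots,b_n$ of $H^0(\cS,m\cC)$ and integers $0=a_0<a_1\le\dots\le a_n=m$. We require that the $b_i$ with $a_i<m$ form a basis of $H^0(\cS,(m-1)\cC)$, and that the others restrict on $\cC$ to a basis of $R_m$ independent of $\pi$. This embeds $\cS$ into $\bP^n_{\cO}$ and defines an $\cO$-point $h$ of the Hilbert scheme, with special point $h_0$.

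For $r\in\bC^*$, let $\sigma(r)$ multiply the $i$-th coordinate by $r^{a_i}$. It fixes $C$ pointwise. For $\e\in\bQ$, the point $\sigma(s^{-\e})h$ defines a flat family $\cS^\e$ with generic fiber $S$ which contains $C\times\Spec\cO$. This is a model, of level $\nu-\e$, provided that its special fiber is integral, is smooth along $C$, and meets the hyperplane $\{b_0=0\}$ only along $C$.

\smallskip
{\em Step 1. If $\cS$ is conical and $R'$ is not a graded subalgebra of $R$, then $\cS$ does not have maximal weight.}

Let $R''$ be the graded algebra spanned by the {\em lowest} homogeneous components of the elements of $R'$. Recall that $R(\cS)$ is spanned by the highest ones. Both algebras have codimension $\kappa$. Since $R'$ is not graded, the sum of the degrees of a homogeneous basis is strictly smaller for $R''_{\le m}$ than for $R(\cS)_{\le m}$.

Choose the $b_i$ so that the lowest components of their restrictions to $S_0$ form a basis of $R''_{\le m}$, and let $a_i$ be the degrees of these components. Then $\lim_{r\to\infty}\sigma(r)h_0$ is the projective cone with affine part $\Spec R''$. For small $\e>0$ this limit is also the special fiber of $\cS^\e$, as one sees on Pl\"ucker coordinates. So $\cS^\e$ is a model with $R(\cS^\e)=R''$, and it has larger weight.

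\smallskip
{\em Step 2. If $\cS$ is conical and $R'$ is graded, then there is a model of the same weight which does not have both these properties.}

Choose the $b_i$ to be homogeneous of degree $a_i$ on $S_0$, so that $\sigma$ fixes $h_0$. Let $U$ be the unipotent group of substitutions $b_i\mapsto b_i+\sum_{a_j<a_i}u_{ij}b_j$. Every point of the orbit $Uh_0$ tends to $h_0$ under $\sigma(r)$ as $r\to0$.

Embed the Hilbert scheme into a Grassmannian. Let $\Omega$ be an affine chart centered at $h_0$ on which $\sigma$ acts linearly, and let $\Omega'\subset\Omega$ be an invariant linear complement to the tangent space of $Uh_0$. The intersection $\Omega'\cap Uh_0$ is invariant and has $h_0$ as an isolated point, so it is reduced to $h_0$. The map from $U\times\Omega'$ to the Grassmannian is smooth at $(1,h_0)$ and $\cO$ is henselian. After changing the basis by an element of $U(\cO)$ congruent to $1$, we may therefore assume that $h\in\Omega'(\cO)$.

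Write $h=\sum_j y_j$, with $\sigma(r)y_j=r^jy_j$. All $y_j$ vanish at $\pi=0$. If $y_j=0$ for all $j>0$, then $\cS^\e$ has special fiber $S_0$ for every $\e>0$, and this contradicts Lemma \ref{l:models}(b). So we may set $\e=\min_{j>0}{\rm ord}_s(y_j)/j$. The special point $h_1$ of $\cS^\e$ lies in $\Omega'\setminus\{h_0\}$, and $\sigma(r)h_1\to h_0$ as $r\to0$.

The conditions imposed above on the special fiber are open and hold for $h_0$, so $\cS^\e$ is a model. Expand the $b_i$ along $C$ on its special fiber. The convergence of $\sigma(r)h_1$ shows that $b_i$ has a pole of order exactly $a_i$, with the same leading term as on $S_0$. Hence $R(\cS^\e)=R(\cS)$. If $\cS^\e$ were conical with graded coordinate ring, we could replace each $b_i$ by its leading term, and we would get $h_1\in Uh_0$. This is false.

\smallskip
Now take a model of maximal weight, which exists by Lemma \ref{l:models}. By Step 2 we may assume that it is not conical with graded $R'$. By Step 1 it is then not conical at all.
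\end{proof}

\section{The curve at infinity over finite values}\label{s:finite}

We show that all the fibers of $f$ can be compactified simultaneously. The argument is an affine counterpart of the Matsusaka--Mumford theorem \cite{MM}. Cylinders take the place of ruled surfaces, as they do in the theory of affine modifications \cite{Sa, KZ}.

\begin{lemma}\label{l:cyl}
Let $c\in\bC$ and let $B$ be a smooth irreducible curve. There is no birational morphism $B\times\bA^1\to F_c$ under which $\eta$ pulls back to a regular form.
\end{lemma}

\begin{proof}
Suppose there is one, and let $\bar B$ be the smooth completion of $B$.

Assume first that $B$ is rational. A resolution of $F_c$ has a normal crossing completion which fibers over $\bar B$, and whose boundary consists of one section and of fiber components. This boundary is a tree of rational curves. Since $b_1(M)>0$, its intersection matrix is degenerate. The boundary supports a divisor of positive square, so by the Hodge index theorem a vector in the kernel is a numerically trivial divisor. On a rational surface this divisor is principal. We get a non-constant unit on $F_c$, which contradicts $H_1(F_c,\bQ)=0$.

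Assume now that $B$ is irrational. The map $F_c\dashrightarrow\bar B$ is not a morphism, again because $H_1(F_c,\bQ)=0$. So it has a base point $p$, which is a singular point of $F_c$. The images of the general lines $\{b\}\times\bA^1$ are closed in $F_c$, hence pass through $p$. Therefore a curve of $B\times\bA^1$ dominating $B$ is contracted to $p$. Being irrational, this curve appears on the minimal resolution of $p$. But on the minimal resolution of a Gorenstein singularity which is not a rational double point, $\eta$ has a pole along every exceptional curve.
\end{proof}

\begin{proposition}\label{p:family}
There is a flat projective family $\bX\to\bC$ and a relatively ample divisor $H=C\times\bC$, contained in the smooth locus of this map, such that $\bX\setminus H\to\bC$ is the map $f:\bC^3\to\bC$. The normal bundle of $H$ is the pull-back of $N$.
\end{proposition}

\begin{proof}
Let $A=\bC[x,y,z]$, regarded as an algebra over $\bC[t]$ by $t=f$. Filter it by the order of the pole along $C\subset S$, and let $\bX$ be the $\Proj$ of the Rees algebra. The assertions hold over all but finitely many values. By faithfully flat descent it is enough to show, for each $c\in\bC$, that $A_{\cO}=A\otimes_{\bC[t]}\cO$ is the coordinate ring of the complement of $\cC$ in some model at $c$.

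Let $v$ be the valuation of the integral special fiber $F_c$, with $v(\pi)=1$. Then $A_{\cO}=\{b\in\bK[G]\mid v(b)\ge0\}$. Let $\cS$ be a non-conical model. For an integer $\e\ge0$ put
\[ X_\e=\Spec\sum_k\pi^{k\e}H^0(\cS,k\cC). \]
Thus $X_0=\cS\setminus\cC$. For $\e>0$, the special fiber of $X_\e$ is a cone which, away from its vertex, is the smooth punctured cone of $R$. Let $b_i\in H^0(\cS,a_i\cC)$, with $a_i>0$, generate the algebra $\bigoplus_kH^0(\cS,k\cC)$, and take $\e=\max\{0,-v(b_i)/a_i\}$. This is an integer after increasing $e$. We obtain a morphism $\rho:\Spec A_{\cO}\to X_\e$ which is the identity on $G$.

We claim that $\rho(F_c)$ is not a singular point of the special fiber. For $\e>0$ this follows from the choice of $\e$. Let $\e=0$, and suppose that $\rho(F_c)=\{p\}$ with $p$ singular. Since $\cS$ is not conical, some loop $a$ in $C$, non-zero in homology, lifts to a loop near $C$ which bounds in $S_0^{\reg}\setminus C$. (Here we pass to a multiple, and use that the meridian of $C$ is torsion.) Attach to the bounding chain a collar running to $C$, and move the result into the nearby fibers. We get a locally finite $2$-cycle in $F_t$ which stays away from $p$. If $a'$ is a loop in $C$ with $a\cdot a'\ne0$, then this cycle has non-zero intersection number with the torus formed by the meridians over $a'$. On the other hand, by Lemma \ref{l:top}(a) this torus is homologous in $F_t$ to a cycle in $Z\cap F_t$, and $\rho(Z\cap F_t)$ tends to $p$ as $t\to c$. This contradiction proves the claim.

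So $X_\e\to\Spec\cO$ is smooth at the generic point of the centre of $v$. Suppose that this centre is a point or a curve. Blow up the centre of $v$ repeatedly, near its generic point. After finitely many steps $v$ becomes the valuation of an exceptional divisor $E$, see \cite[2.45]{KM}. Since $v(\pi)=1$, each centre lies on exactly one component of the special fiber, and this component has multiplicity one. Hence $E$, with the other components removed, contains an open cylinder $B\times\bA^1$. The elements of $A_{\cO}$ and the relative form $\eta$ are regular on the generic fiber and at the generic point of $E$, hence near this cylinder. They give a birational morphism $B\times\bA^1\to F_c$ which contradicts Lemma \ref{l:cyl}.

Therefore $v$ is the valuation of the special fiber of $X_\e$, and $\Spec A_{\cO}$ is the normalisation of $X_\e$. The normalised $\Proj$ of the Rees algebra of $X_\e$ is the required model.
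\end{proof}

\section{The monodromy at infinity}\label{s:mono}

From now on, levels at $\infty$ are measured by the identification of the normal bundle of $H$ with the pull-back of $N$. If $w$ is a local equation of $H$ coming from $N$, then in a model of level $\nu$ a local equation of $\cC$ is, to first order, $w'=wt^\nu$. For example, the substitution $p\mapsto t^{-1/d}p$ gives for $f_0$ a smooth model of level $1/d$.

Let $\Delta$ be a large disc and let $P=f^{-1}(\partial\Delta)$. We identify $M$ with the unit circle bundle of $N$. By Proposition \ref{p:family}, the ends of $f^{-1}(\Delta)$ and of $P$ have the homotopy types of $M\times\Delta$ and $M\times\partial\Delta$. Let $\zeta$ be the class of a fiber of $M\to C$, and let $\delta$ be the class of $\{{\rm pt}\}\times\partial\Delta$. Both are central in $\pi_1(M\times\partial\Delta)$. For $a\in H_1(C,\bZ)$ choose a lift $\tilde a\in\pi_1(M)$, and let
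\[ T_a,\ U_a\in H_2(P,\bQ) \]
be the classes of the tori spanned by $(\tilde a,\zeta)$ and by $(\tilde a,\delta)$, respectively.

\begin{lemma}\label{l:tori}
Let $\cS$ be a model at $\infty$ of level $\nu$. If $a$ vanishes in $H_1(S_0^{\reg},\bQ)$, then $U_a=\nu T_a$.
\end{lemma}

\begin{proof}
A multiple of $\tilde a$ bounds a compact $2$-chain in $S_0^{\reg}\setminus C$. Near the union of $C$ and this chain, the pair $(\cS,\cC)$ is a trivial family over a small $\pi$-disc. Transport the chain around the boundary of this disc, in the direction in which $t$ makes $e$ positive turns. Along the way $w'$ does not turn, so $w$ makes $-e\nu$ turns. We obtain a $3$-chain whose boundary is a non-zero multiple of $U_a-\nu T_a$.
\end{proof}

\begin{proposition}\label{p:level}
A non-conical model at $\infty$ has level $1/d$.
\end{proposition}

\begin{proof}
For $f_0$, Lemma \ref{l:tori} gives $U_a=\frac1dT_a$ for every $a$. Moreover $T_a\ne0$ if $a\ne0$. Indeed, in this case $P$ has the $d$-fold cover $\{f_0=1\}\times S^1$, and the torus over $a$ is invariant under the covering group. It is non-zero in $H_2(\{f_0=1\},\bQ)$ because the projective Fermat surface has $H_3=0$. The same relations hold over the topological disc $\psi(\Delta)$, since $f_0$ is a fiber bundle over $\bC^*$ and is trivial at infinity.

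The elements $\zeta$ and $\delta$ are determined up to inversion by the topology of $f$ at infinity. The first generates the centre of the fundamental group of the end of a fiber. The second generates the kernel of the map from the fundamental group of the end of $P$ to that of the end of $f^{-1}(\Delta)$. These ends are aspherical, so $\Psi$ sends $T_a$ and $U_a$ to classes $\pm T_{a'}$ and $\pm U_{a'}$ for $f_0$, where $a'\ne0$ if $a\ne0$. Applying Lemma \ref{l:tori} to a non-conical model, we conclude that $\nu=\pm1/d$.

To find the sign, pull $\bX$ back by $t=\tau^e$ and complete it with the model. We get a normal projective threefold $\chi:\bY\to\bP^1$. We still write $H=C\times\bP^1$ for the horizontal boundary, and we write $F$ for the pull-back of a point of the $t$-line. Then
\begin{equation}\label{eq:normal}
 H_{|H}=N-\nu F,\qquad K_{\bY/\bP^1}=(d-4)H+(d-3)\nu F,
\end{equation}
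the second formula following from the first by adjunction. Filter the bundle $\chi_*\cO_{\bY}(K_{\bY/\bP^1})$, which has rank $p_g(S)>0$, by the order of vanishing $j\ge0$ along $H$. By \eqref{eq:normal}, the $j$-th graded piece embeds into a sum of copies of $\cO_{\bP^1}((j+1)e\nu)$. So the bundle has negative degree if $\nu<0$. But it contains, as a subsheaf of full rank, the corresponding direct image from a resolution of $\bY$, and that has non-negative degree by Fujita's theorem \cite{Fu1}. Hence $\nu=1/d$.
\end{proof}

\begin{corollary}\label{c:compact}
There are a normal projective threefold $Y\supset\bC^3$ and an effective nef $\bQ$-Cartier divisor $L$ with support $Y\setminus\bC^3$, such that
\begin{equation}\label{eq:num}
 L^3=1,\qquad K_Y\cdot L^2=-4,\qquad L^2\cdot D\in\bZ\ \mbox{ for every Weil divisor } D.
\end{equation}
The closure in $Y$ of a general fiber of $f$ is its smooth completion $S_t$, and $L_{|S_t}=C$.
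\end{corollary}

\begin{proof}
By Lemma \ref{l:models}(a), the action of the $e$-th roots of unity on $\tau$ extends to $\bY$. Let $Y$ be the quotient. Its boundary consists of the image of $H$, denoted again by $H$, and of the image $\Sigma$ of $S_0$.

The group fixes $C\subset S_0$ pointwise and acts on its normal bundle through $t^{1/d}$. An automorphism of finite order which is trivial on $C$ and on its normal bundle is the identity. So $\bY\to Y$ has ramification index $e/d$ along $S_0$, and $F\sim d\Sigma$.

Put $L=H+\Sigma$. By \eqref{eq:normal}, $L_{|H}$ is the pull-back of $N$. Moreover $L$ is ample on the fibers, and it is effective. So $L$ is nef, $L^2\cdot H=0$, and $L^2\cdot\Sigma=\frac1d\deg N=1$. Thus $L^3=1$. Since $\bC^3$ is factorial, $H$ and $\Sigma$ generate the class group of $Y$, and the integrality follows.

The leading term of $\omega$ along $H$ vanishes nowhere on $C\times\bC$, so it does not depend on $t$. If $\xi$ is a local coordinate on $C$, then near $C\subset S_0$ we therefore have
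\[ \omega={\rm unit}\cdot t^{\,1-(d-3)/d}\,(w')^{d-4}\,dw'\wedge d\xi\wedge\frac{dt}{t}. \]
As $t^{3/d}$ has a pole of order $3$ along $\Sigma$, the form $\omega$ has a pole of order $4$. Hence $K_Y=(d-4)H-4\Sigma$ and $K_Y\cdot L^2=-4$.
\end{proof}

\section{Recognising the projective space}\label{s:p3}

The first two equalities in \eqref{eq:num} say that $(Y,L)$ has degree one and sectional genus zero. For a Cartier divisor, such pairs are covered by Fujita's classification \cite{Fu2}. For a $\bQ$-divisor these equalities do not suffice (Example \ref{e:quadric}), and we show that the integrality condition is a substitute.

\begin{theorem}\label{t:p3}
Let $W$ be a smooth projective rational threefold with a nef $\bQ$-divisor $L$ satisfying \eqref{eq:num}. Then, after blowing up $W$, there is a birational morphism $\phi:W\to\bP^3$ such that $L\equiv\phi^*\cO(1)$.
\end{theorem}

Note that \eqref{eq:num} is preserved by blow-ups, since an exceptional divisor has zero intersection with the square of the pull-back of $L$. The main point is to exclude conic bundles.

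\begin{lemma}\label{l:conic}
In the situation of Theorem \ref{t:p3}, let $\phi:W\to T$ be a morphism onto a surface, with general fiber $\Gamma\simeq\bP^1$. Then $L\cdot\Gamma\ge1$.
\end{lemma}

\begin{proof}
Put $\ell=L\cdot\Gamma$, which is positive since $L$ is big. By flattening and resolution we may assume that $T$ is smooth, and that every divisor which $\phi$ contracts to a point is exceptional over the original $W$. Such a divisor has zero intersection with $L^2$.

Define a nef class $\Theta$ on $T$ by $\Theta\cdot B=L^2\cdot\phi^*B$. The surface $T$ is rational, so its Picard lattice is unimodular, and $\Theta$ is an integral class by \eqref{eq:num}. For nef $B$, the Khovanskii--Teissier inequality gives $(\Theta\cdot B)^2\ge \ell B^2$. In particular $\Theta\neq0$. Taking for $B$ the sum of $\Theta$ and a small ample class, we see that $\Theta^2\ne0$. Thus $\Theta$ is nef and big, and by vanishing and Riemann--Roch for $K_T+\Theta$ we get
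\begin{equation}\label{eq:theta}
 \Theta^2\ge1,\qquad K_T\cdot\Theta+\Theta^2\ge-2 .
\end{equation}

The divisor $D=K_{W/T}+\frac2\ell L$ has degree zero on $\Gamma$. We can therefore write $D\sim_{\bQ}\phi^*D_T+E+E'$ with the following properties. The divisor $E'$ is contracted to points. The divisor $E$ is effective and lies over curves, and over each curve it misses at least one component which dominates that curve. Hence $D\cdot L^2\ge D_T\cdot\Theta$.

We claim that $D_T\cdot B\ge\Theta\cdot B/\ell^2$ for a general very ample curve $B$. Consider the smooth ruled surface $V=\phi^{-1}(B)$, on which $L$ has square $\Theta\cdot B$. In a singular fiber the multiplicities of the $(-1)$-curves add up to at least $2$, so one of these curves, say $\gamma$, has $L\cdot\gamma\le\ell/2$. Contract it. The image of $L$ is nef and its square does not decrease. The divisor $K_{V/B}+\frac2\ell L$ exceeds the pull-back of its image by $(1-\frac2\ell L\cdot\gamma)\gamma\ge0$. We continue until we reach a $\bP^1$-bundle. There $K_{V/B}+\frac2\ell L$ is numerically $L^2/\ell^2$ times a fiber. It follows that on the original surface
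\[ (D_T\cdot B)\,\Gamma+E_{|V}\equiv\mu\,\Gamma+E_1,\qquad \mu\ge\Theta\cdot B/\ell^2, \]
with $E_1$ effective and vertical. By Zariski's lemma, $E_{|V}-E_1$ is a combination of full fibers. Its coefficients are $\le0$, because $E_{|V}$ misses a component of every fiber. So $D_T\cdot B\ge\mu$, as claimed.

By continuity the claim holds for $B=\Theta$. Together with \eqref{eq:num} and \eqref{eq:theta}, it gives
\[ \frac{\Theta^2}{\ell^2}\le D\cdot L^2=-4-K_T\cdot\Theta+\frac2\ell\le\Theta^2-2+\frac2\ell . \]
If $\ell<1$, this means $\Theta^2\le2\ell/(1+\ell)<1$, which contradicts \eqref{eq:theta}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{t:p3}]
We shall use the following result: {\em a $\bQ$-factorial terminal Fano threefold of Picard number one with $(-K)^3>125/2$ is isomorphic to $\bP^3$.} Indeed, such a threefold is Gorenstein by Prokhorov's theorem \cite{Pr}. By Namikawa's theorem \cite{Na} it then has a smoothing, which can only be $\bP^3$, so it has Fano index $4$ and is itself $\bP^3$.

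Let $L_\e$ be the sum of $L$ and a small ample $\bQ$-divisor. Since $K_W\cdot L^2<0$, the minimal model program with scaling of $L_\e$ ends with a $\bQ$-factorial terminal Mori fiber space $W'\to T$, see \cite[Corollary 1.3.3]{BCHM}. Let $\lambda$ be the last scaling factor. Then $K_W+\lambda L_\e$ is pseudo-effective, and its image on $W'$ is numerically trivial over $T$. Intersecting with $L^2$ gives $\lambda\ge4/(L_\e\cdot L^2)$, so we may assume $\lambda>3.99$.

The image $L'$ of $L$ is numerically equivalent over $T$ to $-\theta K_{W'}$, where $0<\theta\le1/\lambda$. Blow up $W$ so that $\phi:W\to W'$ is a morphism. By the negativity lemma, $L\le\phi^*L'$.

If $\dim T=2$, the general fiber has $L\cdot\Gamma\le2\theta<1$, and this contradicts Lemma \ref{l:conic}.

If $\dim T=1$, the general fiber of $W'\to T$ is a smooth del Pezzo surface. Its preimage $D$ in $W$ satisfies $0<L^2\cdot D\le9\theta^2<1$, and this contradicts \eqref{eq:num}.

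So $T$ is a point, and $1=L^3\le\theta^3(-K_{W'})^3$. Thus $(-K_{W'})^3\ge\lambda^3>125/2$ and $W'=\bP^3$. Let $\Pi$ be the pull-back of a plane. The integer $L^2\cdot\Pi$ is positive and at most $16\theta^2<2$. Hence $L^3=L^2\cdot\Pi=\Pi^3=1$. This is the case of equality in the Khovanskii--Teissier inequality for two nef and big classes, and it implies $L\equiv\Pi$ by \cite[Theorem D]{BFJ}.
\end{proof}

\section{The normal form}

\begin{proof}[Proof of Theorem \ref{t:main}]
Apply Theorem \ref{t:p3} to a resolution of the threefold $Y$ of Corollary \ref{c:compact}, and put $L'=\phi_*L$. By the negativity lemma $L=\phi^*L'$. Therefore
\[ \bC[x,y,z]=\bigcup_mH^0(W,mL)=\bC[\,\bP^3\setminus\Supp L'\,]. \]
This ring has no non-constant units, so $\Supp L'$ is irreducible. It is factorial, so $\Supp L'$ is a plane, and $L'$ is this plane. Affine coordinates on its complement are new coordinates of $\bC^3$, and they define the automorphism $\Phi$.

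Let $S_t$ be the completion of a general fiber. Since $L_{|S_t}=C$ is ample and is the pull-back of $L'$, the new coordinates define a finite birational morphism from $S_t$ onto a surface $S'\subset\bP^3$ of degree $C^2=d$. The canonical class $K_{S_t}=(d-4)C$ equals the pull-back of the dualising sheaf of $S'$. So the conductor is zero and $S_t\simeq S'$. But $S'$ is the closure of $\{f\circ\Phi=t\}$, and its section by the plane at infinity is the smooth curve $C$. Hence $f\circ\Phi$ is GI of degree $d$.
\end{proof}

\begin{corollary}\label{c:degree}
Let $f:\bC^3\to\bC$ be topologically equivalent to a GI polynomial of degree $d\ge4$. Then $d$ is the least degree of $f$ in any system of polynomial coordinates. There are coordinates in which $f$ is GI, and they are unique up to an affine transformation.
\end{corollary}

\begin{proof}
The coordinates exist by Theorem \ref{t:main}. The general fiber has $b_2=(d-1)^3$, while in degree $d'$ one has $b_2\le(d'-1)^3$, with equality for GI polynomials \cite{ST2}. This gives the minimality of $d$, and shows that any GI form of $f$ has degree $d$.

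Any system of coordinates in which $f$ is GI gives a model at $\infty$ of level $1/d$. The valuation of its special fiber is a multiple of the degree in these coordinates. By Lemma \ref{l:models}(a), two such systems define the same degree function on $\bC[x,y,z]$. So they differ by an affine map.
\end{proof}

\begin{corollary}
Let $f_s$ be a deformation of a GI polynomial of degree $d\ge4$ in three variables, where $\deg f_s$ is arbitrary for $s\ne0$. The topological type at infinity is constant in this family if and only if every $f_s$ becomes GI of degree $d$ after a polynomial automorphism. \qed
\end{corollary}

\section{Examples}

\begin{example}
A circle bundle can be the link at infinity of the fibers of a polynomial which has no GI form. Let $f$ be a general polynomial of degree $k\ge2$ in the four functions $x$, $y$, $z$ and $x^2+y^2+z^2$. These functions embed $\bC^3$ into a smooth quadric threefold, as the complement of a quadric cone. The fibers of $f$ are completed by a smooth curve on this cone, of genus $(k-1)^2$ and self-intersection $2k$. A GI polynomial with this self-intersection would have genus $(k-1)(2k-1)$ at infinity. So $f$ is not topologically equivalent at infinity to any GI polynomial.
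\end{example}

\begin{example}\label{e:quadric}
The factoriality of $\bC^3$ is essential in \S\ref{s:p3}. Let $X=Q\times\bC$, where $Q\subset\bC^3$ is a smooth quadric surface transversal to the plane at infinity. Let $f=u^2+q$, where $u$ is the coordinate on $\bC$ and $q$ is a general quartic polynomial on $Q$. The general fiber is completed to a K3 surface by a curve $C$ of genus $3$ with $C^2=4$, exactly as for a GI quartic. However, $C$ is hyperelliptic.

The closure of $X$ in $\bP(1,1,1,1,2)$, with $L=\cO(1)$, satisfies $L^3=1$ and $K\cdot L^2=-4$. Only the last condition in \eqref{eq:num} fails: the cone over a line of $Q$ has $L^2\cdot D=\frac12$. Accordingly, the projection to $Q$ has fibers with $L\cdot\Gamma=\frac12$, which is the situation excluded by Lemma \ref{l:conic}.
\end{example}

\begin{remark}
We have used $d\ge4$ in several places, mainly through $p_g(S)>0$, and the degrees $2$ and $3$ are not treated here. The proof does not extend as it stands to more variables. Both the passage from the link at infinity to the boundary divisor (Proposition \ref{p:generic}) and the bound on the degree of Fano varieties are special to dimension three.
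\end{remark}

\end{document}
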